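\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
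\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
\title[A Chern class characterization of adjoint varieties]
{Conics through two points and a Chern class characterization of adjoint varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a sharp lower bound for the second Chern class of a
conic-connected Fano manifold of Picard number one, dimension $2n+1$
and index $n+1$. Equality holds exactly for the adjoint varieties of
types other than $A$ and $C$, and for two horospherical varieties.
No contact structure, metric or stability condition is assumed.
The defect in the inequality is a sum of two nonnegative terms, and
their vanishing makes the conics through a general point the orbits of
a global vector field. When $b_4=1$, we obtain an inequality of Chern
numbers, stronger than that of Miyaoka--Yau, which is an equality
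precisely for the adjoint varieties of $G_2$, $F_4$, $E_6$, $E_7$ and
$E_8$. It characterizes the exceptional Wolf spaces among quaternionic
manifolds with K\"ahler twistor space.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a smooth complex projective variety with an ample line
bundle $L$ such that
\begin{equation}\label{standing}
\dim Y=2n+1\ge5,\qquad \Pic(Y)=\ZZ[L],\qquad -K_Y=(n+1)L.
\end{equation}
A \emph{line} or a \emph{conic} is an irreducible rational curve of
$L$-degree one or two, respectively. We call $Y$ \emph{conic-connected}
if two general points lie on a conic (compare \cite{IR}). Contact Fano
manifolds whose contact line bundle generates the Picard group have all
these properties. So do many varieties without vector fields, such as
general hypersurfaces of degree $n+2$ in $\PP^{2n+2}$.

Contact Fano manifolds are now known to be the adjoint varieties
$Y_\fg\subset\PP(\fg)$ of the simple Lie algebras \cite{OpenAI,HLW2}.
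We ask what singles out these varieties when no contact form is given,
and show that they are extremal for a Chern class inequality. Choose a
general point $y\in Y$ and a general member $\ell$ of a covering family
of lines. The conics through $y$ that meet $\ell$ sweep out a nonzero
effective two-dimensional cycle $\Sigma$; see Definition~\ref{test}.

\begin{theorem}\label{main}
Let $Y$ be conic-connected and satisfy \eqref{standing}. Then
\begin{equation}\label{inequality}
c_2(Y)\cdot\Sigma\ \ge\ \frac{3n^2+5n+4}{6}\,L^2\cdot\Sigma .
\end{equation}
Equality holds if and only if $Y$ is isomorphic to one of the following:
\begin{enumerate}
\item the adjoint variety $Y_\fg$ of a simple Lie algebra $\fg$ not of
type $A$ or $C$;
\item one of the horospherical varieties $X_7$ and $X_9$.
\end{enumerate}
\end{theorem}

Here $X_7$ and $X_9$ are the varieties attached by Pasquier
\cite{Pasquier} to $(G_2,\varpi_2,\varpi_1)$ and
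$(B_3,\varpi_2,\varpi_3)$. They have dimensions $7$ and $9$, and indices
$4$ and $5$ \cite{GPPS}. Their automorphism groups are not reductive.

The study of contact Fano manifolds through conics joining two points
goes back to Wi\'sniewski \cite{Wis}. In \cite{OpenAI,HLW1,HLW2}, the
contact form cancels a pole of a two-point tensor on these conics, and
the resulting sections descend to $Y$. Fu \cite{Fu} observed that the
descended vector fields make two-point evaluation birational, and he
isolated their quadratic term $v\mapsto\theta(v)v$. We run these steps in
the opposite order. A numerical equality gives birationality, which gives
vector fields, and the linear form $\theta$ appears only at the end.

The numerical input is a Riemann--Roch computation of the kind made by
de Jong and Starr \cite{dJS}. Passing from a vector field with a double
zero to a $\CC^*$-action is an idea of Hwang and Mok \cite{HM}. We also
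use the classification of $\CC^*$-actions of bandwidth three, which was
developed for contact manifolds in \cite{RW,ORSW1,ORSW2}. A related
inequality, for varieties on which every minimal rational curve is free,
appears in the work of Jiang and Li on the Campana--Peternell conjecture
\cite{JL}. Our proofs use neither that work nor the classification of
contact Fano manifolds.

If $b_4(Y)=1$, the cycle $\Sigma$ can be removed from the statement.

\begin{corollary}\label{exceptional}
Let $Y$ be as in Theorem~\ref{main}, with $b_4(Y)=1$. Then
\[
c_2c_1^{2n-1}\ \ge\
\left(\frac{2n+1}{4(n+1)}+\frac{n+5}{12(n+1)^2}\right)c_1^{2n+1}.
\]
Equality holds if and only if $Y$ is the adjoint variety of $G_2$, $F_4$,
$E_6$, $E_7$ or $E_8$. In particular, the inequality is strict unless
$\dim Y\in\{5,15,21,33,57\}$.
\end{corollary}

The first summand in the parentheses is the Miyaoka--Yau constant in
dimension $2n+1$.

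A quaternionic manifold $M$ has a rank-three bundle $\mathcal Q$ of
imaginary quaternions and a complex twistor space, even when it has no
compatible quaternionic--K\"ahler metric \cite{Salamon}. If the twistor
space is K\"ahler, its fibres supply the conics required above.

\begin{corollary}\label{quaternionic}
Let $M^{4n}$, $n\ge2$, be a compact connected quaternionic manifold with
$b_2(M)=0$ and $b_4(M)=1$. Suppose that its twistor space is K\"ahler and
is not $\PP^{2n+1}$. Then $p_1(M)=c\,p_1(\mathcal Q)$ in $H^4(M,\QQ)$,
where
\[
c\le\frac{n-4}{3}.
\]
Equality holds if and only if $M$ is one of the five exceptional Wolf
spaces with its standard quaternionic structure.
\end{corollary}

\begin{remark}\label{scope}
These results complement the contact classification, and they fall short
of the larger problems that it leaves open. One is whether every compact
quaternionic manifold with K\"ahler twistor space is a Wolf space, as
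Hitchin proved in dimension four \cite{Hitchin}; see also
\cite{Pantilie}. Under the assumptions of Corollary~\ref{quaternionic},
this is now equivalent to $c\ge(n-4)/3$, which we do not prove. We obtain
nothing about compact quaternionic--K\"ahler manifolds of negative scalar
curvature. We also do not know whether conic-connectedness can be omitted
from Corollary~\ref{exceptional}.
\end{remark}

\noindent\textbf{Proof strategy and organization.}
Section~\ref{sec-conics} studies the one-parameter family of conics
defining $\Sigma$. Proposition~\ref{identity} proves the identity
\[
c_2(Y)\cdot\Sigma-\frac{3n^2+5n+4}{6}\,L^2\cdot\Sigma
=R+\frac{n+5}{3}\,\psi .
\]
The integer $R\ge0$ measures the ramification of two-point evaluation.
The integer $\psi$ is the degree of the cotangent line at the point where
the conic meets $\ell$. It is nonnegative because $TY|_\ell$ has a
trivial quotient.

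Section~\ref{sec-equality} treats equality. If $R=0$, the conics through
$y$ define a foliation, and if also $\psi=0$, its tangent sheaf is
trivial (Proposition~\ref{vector-field}). The resulting vector field
grades $H^0(Y,TY)$ by a highest coroot. The open orbit of $\Aut(Y)^0$
then fibres over an adjoint variety (Proposition~\ref{grading}).
The lines through $y$ show that the fibres have dimension zero or two
(Proposition~\ref{small-radical}), which leads to the two cases of the
theorem.

\noindent\textbf{Conventions.}
We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. The
restriction of a bundle to a rational curve means its pullback to the
normalization. The Lie algebra of $\Aut(Y)^0$ is identified with
$H^0(Y,TY)$, with the bracket of vector fields. The algebras
$\mathfrak{so}_5$ and $\mathfrak{so}_6$ count as being of types $C$ and
$A$. The affine cone over a projective variety $Z$ is written
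$\widehat Z$.

\subsection*{Classical reductions}

\begin{lemma}\label{classical}
Let $Y$ satisfy \eqref{standing}.
\begin{enumerate}
\item $Y$ is simply connected and is covered by lines.
\item A general member $\ell$ of a covering family of lines avoids any
given closed subset of codimension at least two, and
\begin{equation}\label{standard}
TY|_\ell\simeq\OO(2)\oplus\OO(1)^{\oplus(n-1)}\oplus\OO^{\oplus(n+1)}.
\end{equation}
\item For general $y\in Y$, every line through $y$ is free. The space $F$
of lines with a marked point over $y$ is smooth and projective of pure
dimension $n-1$, and the tangent map $\tau:F\to\PP(T_yY)$ is a finite
morphism. The union $\Lambda_y$ of these lines is closed of
dimension $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fano manifolds are simply connected and uniruled. If no line passed
through a general point, every rational curve through it would have
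anticanonical degree at least $\dim Y+1$. Then $Y\simeq\PP^{2n+1}$ by
\cite{CMSB}, contrary to \eqref{standing}. Assertion (2) is
\cite[II.3.7 and IV.2.9]{Kollar}. Assertion (3) follows from
\cite[II.3.11]{Kollar} and \cite[Theorems~3.3--3.4]{Kebekus}, since
curves of degree one cannot break.
\end{proof}

\section{Conics meeting a line}\label{sec-conics}

In this section $Y$ is conic-connected and satisfies \eqref{standing}.

\subsection{Basic definitions and deformation facts}

Let
\[
\ev=(\ev_1,\ev_2):\overline{\mathcal M}_{0,2}(Y,2)\longrightarrow Y\times Y
\]
be evaluation on the stack of stable maps $(C,a,b,f)$ of genus zero and
$L$-degree two. Its coarse space is projective \cite{FP}. The tangent
space of the fibre of $\ev$ through $(C,a,b,f)$ is
\begin{equation}\label{fibre-tangent}
\operatorname{Ext}^1\bigl([f^*\Omega_Y\to\Omega_C],\OO_C(-a-b)\bigr),
\end{equation}
where the complex is placed in degrees $-1$ and $0$; see
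\cite[\S1]{LT}. The corresponding $\operatorname{Ext}^0$ consists of
infinitesimal automorphisms and vanishes by stability.

As in \cite{HLW2}, a map $f:\PP^1\to Y$ is \emph{balanced} if
$f^*TY\simeq\OO(2)\oplus\OO(1)^{\oplus2n}$. For maps of degree two, this
is equivalent to being very free. Such a map is an immersion with normal
bundle $\OO(1)^{\oplus2n}$. Let $\mathcal B$ be the open locus of
two-pointed balanced maps with smooth domain. Then $\ev$ is \'etale on
$\mathcal B$. Likewise, the tangent map from the space of balanced maps
with a marked point over $x$ to $\PP(T_xY)$ is \'etale.

\begin{lemma}\label{fibres}
Let $y\in Y$ be general, and let $(C,a,b,f)$ be a stable map of degree
two with $f(a)=y$ and $f(b)\notin\Lambda_y$. Then one of the following
holds:
\begin{enumerate}
\item $C\simeq\PP^1$ and $f$ is birational onto its image;
\item $C$ has two components, each of degree one and each carrying one
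marking.
\end{enumerate}
In both cases the automorphism group is trivial. If $f(b)$ is general,
the map lies in $\mathcal B$.
\end{lemma}

\begin{proof}
There are at most two noncontracted components. A contracted tree
attached to only one of them must contain both markings, which is
impossible because $f(a)\ne f(b)$. A contracted tree joining the two must
contain a marking, and then $f(a)$ and $f(b)$ lie on one line. They also
lie on one line if $f$ is a double cover, or if both markings are on the
same component of degree one. This leaves (1) and (2), which have no
automorphisms.

Evaluation on the family of pointed free lines is smooth of relative
dimension $n-1$. Hence the free lines meeting $\Lambda_y$ sweep out a set
of dimension at most $2n$. This excludes (2) for general $f(b)$. A conic
through two general points is very free \cite[II.3.11]{Kollar}.
\end{proof}

Thus two general points are joined by a finite number $e\ge1$ of conics,
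all balanced.

\subsection{The test family}

Fix a general point $y$. Let $W$ be the reduced closure of
$\mathcal B\cap\ev_1^{-1}(y)$ in the coarse moduli space. Every
irreducible component of $W$ is generically finite over $Y$ under
$\ev_2$, and the total degree is $e$. In particular, $W\to Y$ is finite
outside a closed subset of $Y$ of codimension at least two.

Let $\lambda:\PP^1\to Y$ parametrize a general member $\ell$ of a
covering family of lines. Write $P\subset\lambda^*TY$ for the sum of the
positive summands in \eqref{standard}. For a general pair $(y,\ell)$, the
following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The line $\ell$ is disjoint from $\Lambda_y$, and $W\to Y$ is
finite over a neighbourhood of $\ell$.
\item For general $u\in\PP^1$, exactly $e$ conics join $y$ to
$\lambda(u)$. They are balanced, and none is tangent to $P_u$ at
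$\lambda(u)$.
\end{enumerate}
Indeed, (i) follows from Lemma~\ref{classical}. For (ii), first fix a
general point $x=\lambda(u)$. The balanced conics tangent to $P_u$ at $x$
depend on at most $n-1$ parameters, so they miss a general $y$.

\begin{definition}\label{test}
Let $\Gamma$ be the normalization of
$(W\times_Y\PP^1)_{\mathrm{red}}$, and let
\[
p:\mathcal C\longrightarrow\Gamma,\qquad f:\mathcal C\longrightarrow Y
\]
be the induced family of stable maps. Its sections are denoted by $A$,
which maps to $y$, and $B$, which maps to $\ell$. We put
$\Sigma=f_*[\mathcal C]$.
\end{definition}

The fibre product is finite over $\PP^1$ by (i), and it has no isolated
points because $Y$ is smooth. So $\Gamma$ is a smooth projective curve,
possibly disconnected, of degree $e$ over $\PP^1$, and every point of $W$
over $\ell$ comes from $\Gamma$. The family exists by Lemma~\ref{fibres},
which also describes its fibres.

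Write $\omega=\omega_{\mathcal C/\Gamma}$. Near a node of a fibre,
$\mathcal C$ has an equation $uv=t$, with $t$ a function on $\Gamma$.
Let $\Delta$ be the sum, over all nodes, of the vanishing orders of these
functions. Finally, set
\[
\psi=\deg\omega|_B=-B^2 .
\]

\begin{lemma}\label{surface}
The bundle $\omega(A+B)$ is trivial, and
\[
\Delta=e+2\psi,\qquad L^2\cdot\Sigma=3e+2\psi .
\]
Moreover, $\omega|_B$ has nonnegative degree on each component of $B$.
\end{lemma}

\begin{proof}
The bundle $\omega(A+B)$ is trivial on every fibre, and the residue
trivializes it along $A$. Hence it is trivial. The minimal resolution of
$\mathcal C$ is crepant and is obtained from a ruled surface by $\Delta$
blowups. Therefore $A^2+B^2=\omega^2=-\Delta$.

The class $f^*L-A-B$ has degree zero on every component of every fibre,
so it comes from $\Gamma$. Its degrees on $A$ and $B$ therefore agree.
Since $f^*L\cdot A=0$ and $f^*L\cdot B=e$, this common degree is
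$-A^2=e+\psi$. This gives $\Delta=e+2\psi$ and
\[
(f^*L)^2=f^*L\cdot(A+B)+2(e+\psi)=3e+2\psi .
\]

Differentiation along the fibres defines
\[
\omega^{-1}|_B\longrightarrow f^*TY|_B\longrightarrow
(\lambda^*TY/P)|_B\simeq\OO_B^{\oplus(n+1)}.
\]
By (ii), the composite is nonzero on each component of $B$. This proves
the last assertion.
\end{proof}

\subsection{The Chern class identity}

\begin{proposition}\label{identity}
There is an integer $R\ge0$ such that
\begin{equation}\label{defect}
c_2(Y)\cdot\Sigma-\frac{3n^2+5n+4}{6}\,L^2\cdot\Sigma
=R+\frac{n+5}{3}\,\psi .
\end{equation}
It vanishes if and only if $\ev$ is unramified at every stable map
parametrized by $\Gamma$.
\end{proposition}

\begin{proof}
\emph{The ramification term.} Consider the perfect complex
\[
\mathcal N=Rp_*R\mathcal Hom\bigl([f^*\Omega_Y\to
\Omega_{\mathcal C/\Gamma}],\OO(-A-B)\bigr)[1]
\]
on $\Gamma$. Its formation commutes with base change. Its derived fibre
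at a point has no cohomology in negative degrees, and has
\eqref{fibre-tangent} in degree zero. There is an exact triangle
\begin{equation}\label{triangle}
\mathcal T\longrightarrow Rp_*\bigl(f^*TY(-A-B)\bigr)
\longrightarrow\mathcal N,\qquad
\mathcal T=Rp_*R\mathcal Hom\bigl(\Omega_{\mathcal C/\Gamma},\OO(-A-B)\bigr).
\end{equation}

The dual of $\Omega_{\mathcal C/\Gamma}$ is
$\omega^{-1}\simeq\OO(A+B)$. The sheaf
$\mathcal Ext^1(\Omega_{\mathcal C/\Gamma},\OO)$ is supported at the
nodes, and at a node $uv=t$ it is
$\OO_{\mathcal C}/(u,v)=\OO_\Gamma/(t)$. Thus
$\mathcal H^0(\mathcal T)=\OO_\Gamma$, the sheaf
$\mathcal H^1(\mathcal T)$ has length $\Delta$, and $\mathcal T$ has no
other cohomology. In particular, $\deg\mathcal T=-\Delta$.

It follows that $\mathcal N$ is locally represented by a map of free
modules in degrees $0$ and $1$. This map is generically invertible, since
$\ev$ is \'etale on $\mathcal B$. Let $R$ be the length of its cokernel.
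Then $\deg\mathcal N=-R$, and $R=0$ exactly when \eqref{fibre-tangent}
vanishes at all points of $\Gamma$.

\smallskip
\noindent\emph{Riemann--Roch.} We have $\OO(-A-B)\simeq\omega$ and
$Rp_*\omega\simeq\OO_\Gamma[-1]$. Riemann--Roch, applied on the minimal
resolution of $\mathcal C$, gives
\[
\deg Rp_*(f^*TY\otimes\omega)
=\ch_2(Y)\cdot\Sigma+\tfrac12f^*c_1(Y)\cdot\omega
=\ch_2(Y)\cdot\Sigma-\frac{n+1}{2}\,e .
\]
Taking degrees in \eqref{triangle} and using Lemma~\ref{surface}, we find
\[
\ch_2(Y)\cdot\Sigma=\frac{n-1}{2}\,e-2\psi-R
=\frac{n-1}{6}\,L^2\cdot\Sigma-\frac{n+5}{3}\,\psi-R .
\]
Substituting $\ch_2(Y)=\frac12(n+1)^2L^2-c_2(Y)$ proves \eqref{defect}.
\end{proof}

This proves \eqref{inequality}, and shows that equality is equivalent to
$R=\psi=0$.

\section{Vector fields and the equality case}\label{sec-equality}

Let $Y$ satisfy \eqref{standing}. Write $\mathsf A=\Aut(Y)^0$, a linear
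algebraic group, and $\fa=H^0(Y,TY)$.

\subsection{From equality to vector fields}

\begin{proposition}\label{vector-field}
Suppose that $Y$ is conic-connected and that $R=\psi=0$. Then $\mathsf A$
has an open orbit. At a point $y$ of this orbit, there are $S\in\fa$ and
a nonzero $\theta\in T_y^*Y$ such that, in local coordinates centred
at $y$,
\begin{equation}\label{two-jet}
S(v)=\theta(v)\,v+O(|v|^3).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Birationality.} Let $W'$ be an irreducible component of $W$. By (i)
and the vanishing of $R$, the map $W'\to Y$ is finite and unramified over
an open neighbourhood $Y_0$ of $\ell$. A dominant unramified morphism
from an integral variety to a normal one is \'etale
\cite[I.9.11]{SGA1}. Every nonzero effective divisor meets $\ell$, so
$Y\setminus Y_0$ has codimension at least two. Hence $Y_0$ is simply
connected, and $W'\to Y$ is an isomorphism over $Y_0$.

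\smallskip
\noindent\emph{The foliation by conics.} Shrink $Y_0$ so that it misses
$\Lambda_y$. The tangent lines at the second marking form a line bundle
on $Y_0$, with a map to $TY$. Its saturation is an invertible subsheaf
$\mathcal G\subset TY$ on all of $Y$.

Since $\psi=0$, Lemma~\ref{surface} shows that $\omega^{-1}|_B$ has
degree zero on each component. Its nonzero map to a trivial bundle
therefore vanishes nowhere. So $\mathcal G$ agrees along $\ell$ with the
bundle of tangent lines, and $\mathcal G\cdot\ell=0$. By
\eqref{standing}, $\mathcal G\simeq\OO_Y$. Let $S\in\fa$ be a generator.
It is tangent to the balanced conics parametrized by $W'$, and its zero
locus has codimension at least two.

\smallskip
\noindent\emph{The quadratic term.} Evaluation is \'etale on
$W'\cap\mathcal B$. Hence a general conic $f:\PP^1\to Y$ of this family,
with $f(0)=y$, meets the zeros of $S$ at most at the parameter $u=0$. As
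$f$ is an immersion, $S$ induces a vector field on $\PP^1$, which must be
$cu^2\partial_u$ with $c\ne0$. Writing $f(u)=uv+O(u^2)$, we obtain
\[
S(f(u))=cu^2v+O(u^3).
\]
The directions $[v]$ are dense in $\PP(T_yY)$. Thus $S$ has no constant
or linear term at $y$, and its quadratic term $q$ is nonzero and
satisfies $q(v)\wedge v=0$ identically. Such a quadratic map has the form
$\theta(v)v$.

Finally, a rational function invariant under $\mathsf A$ is constant
along these conics. They cover a dense subset of $Y$ and pass through the
general point $y$, so the function is constant. By Rosenlicht's theorem,
$\mathsf A$ has an open orbit, and it contains the general point $y$.
\end{proof}

\subsection{The grading of the automorphism algebra}

We recall some standard facts about adjoint varieties; see
\cite{Wolf,LM}. Let $\fg$ be simple, with highest root $\beta$. The
coroot $\beta^\vee$ defines a grading $\fg=\bigoplus_{i=-2}^2\fg_i$ with
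$\dim\fg_{\pm2}=1$, and the bracket $\wedge^2\fg_{-1}\to\fg_{-2}$ is
nondegenerate. One has $Y_\fg=G/Q$, where $Q$ has Lie algebra
$\fg_{\ge0}$.

In types $A$ and $C$, every fundamental weight takes the value one on
$\beta^\vee$. In the other types $Q$ is maximal, and the tangent
directions of the lines through the base point form the \emph{subadjoint
variety} $Z_\fg\subset\PP(\fg_{-1})$. It is homogeneous under $\fg_0$,
spans $\PP(\fg_{-1})$, and has Lagrangian affine tangent spaces. It is a
twisted cubic for $G_2$, and the Segre product of $\PP^1$ with a quadric
of dimension $N-6$ for $\mathfrak{so}_N$. For $F_4,E_6,E_7,E_8$ it is,
respectively,
\begin{equation}\label{four}
\operatorname{LG}(3,6),\qquad \operatorname{Gr}(3,6),\qquad
\operatorname{OG}(6,12),\qquad E_7/P_7 .
\end{equation}

In this subsection and the next, we assume only that $\mathsf A$ has an
open orbit $O$ and that \eqref{two-jet} holds at a point $y\in O$. Let
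$\fp$ be the Lie algebra of the stabilizer $\mathsf A_y$, and let $\fu$
be that of the unipotent radical of $\mathsf A$.

\begin{proposition}\label{grading}
A Levi subgroup of $\mathsf A$ has a simple factor $G$, not of type $A$
or $C$, whose highest coroot $E=\beta^\vee$ defines a grading
$\fa=\bigoplus_{i=-2}^2\fa_i$ with
\[
\fp=\fa_{\ge0},\qquad \fa_{\pm2}=\fg_{\pm2},\qquad
\fa_{-1}=\fg_{-1}\oplus\fu_{-1}.
\]
There is an equivariant morphism $\pi:O\to Y_\fg$ with
$\pi^*\OO(1)=L|_O$, which restricts to an isomorphism on the orbit $Gy$.
\end{proposition}

\begin{proof}
\emph{A one-parameter subgroup.} Choose $X\in\fa$ whose value $w$ at $y$
satisfies $\theta(w)=1$. Then $[X,S]\in\fp$ has linear part
$v\mapsto v+\theta(v)w$. This is diagonalizable, with eigenvalue $1$ on
$\ker\theta$ and eigenvalue $2$ on $w$. The semisimple part $E\in\fp$ of
$[X,S]$ has the same linear part. A torus in $\mathsf A_y$ acts
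faithfully on $T_yY$, so $E$ generates a subgroup $\CC^*$. In linearizing
coordinates with $dt_y=\theta$,
\[
E=\sum_{j=1}^{2n}z_j\partial_{z_j}+2t\,\partial_t .
\]
The eigenspaces $\fa_i$ of $\operatorname{ad}E$ consist of weighted
homogeneous vector fields. Hence $\fa_i=0$ for $i<-2$ and
$\fa_{\ge0}\subset\fp$. Since $\fa\to T_yY$ is onto,
$\fa_{-2}=\CC\partial_t$.

\smallskip
\noindent\emph{The highest coroot.} The component $S_2\in\fa_2$ of $S$
still satisfies \eqref{two-jet}. Thus $[\partial_t,S_2]=E+N$, where
$N\in\fa_0$ has zero linear part. The element $N$ is nilpotent and
commutes with $E$. In particular $E+N$ is not nilpotent, so
$\partial_t\notin\fu$.

Choose a Levi subgroup containing our $\CC^*$. Its Lie algebra and $\fu$
are graded, so the line $\fa_{-2}$ lies in a simple factor $\fg$ of the
Levi subalgebra. For a positive system making $E$ dominant, it is the
lowest root space $\fg_{-\beta}$. The projection of $[\partial_t,S_2]$ to
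the Levi subalgebra is then a multiple of $\beta^\vee$, and its
semisimple part is $E$. As $\beta(E)=2$, we get $E=\beta^\vee$. The
weights of $E$ on $\fa$ are now symmetric, so they lie in $[-2,2]$, with
$\fa_{\pm2}=\fg_{\pm2}$. The other factors of the Levi subalgebra lie in
$\fa_0$.

\smallskip
\noindent\emph{The fibration.} Let $C$ be the orbit of $y$ under the
subgroup $\SL_2$ of the root $\beta$. A Borel subgroup fixes $y$, so
$C\simeq\PP^1$. The degree of $TY|_C$ is the trace $2n+2$ of $E$ on
$T_yY$, so $L\cdot C=2$. Since $C\subset O$, the complement of $O$
contains no divisor, and $\Pic(O)=\ZZ[L]$.

Let $Q'$ be the image of $\mathsf A_y$ in the adjoint group
$G_{\mathrm{ad}}$ of $\fg$. Its Lie algebra is graded, and contains
$\fg_{\ge0}$ but not $\fg_{-2}$. We obtain
$\pi:O\to G_{\mathrm{ad}}/Q'$ with $Q'$ a proper parabolic subgroup. In
type $A$ or $C$, a fundamental line bundle would pull back to a bundle of
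degree one on $C$, which is impossible. In the other types, maximality
gives $G_{\mathrm{ad}}/Q'=Y_\fg$. Comparing degrees on $C$ gives
$\pi^*\OO(1)=L|_O$. Since $Q$ fixes $y$, the map $Gy\to Y_\fg$ is an
isomorphism.

The hyperplane $\ker\theta$ is the inverse image under $d\pi$ of the
contact hyperplane of $Y_\fg$, so $\fp$ preserves it. An element of
$\fp\cap\fa_{-1}$ has the form $\phi(z)\partial_t$ with $\phi$ linear,
and preserves $\ker\theta$ only if $\phi=0$. Thus $\fp=\fa_{\ge0}$.
\end{proof}

We identify $T_yY$ with $\fa_{-1}\oplus\fa_{-2}$. Since $Y$ and $Y_\fg$
both have odd dimension, we may write $\dim\fu_{-1}=2m$. Then
$\dim Z_\fg=n-1-m$.

The fibre $\Phi$ of $\pi$ through $y$ is smooth, and it is connected
because $Y_\fg$ is simply connected. The algebra $\fu_{-1}$ is abelian,
and $\xi\mapsto\exp(\xi)y$ identifies it with a dense open subset of
$\Phi$. The Levi subgroup of $Q$ acts linearly in these coordinates. An
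element $X\in\fg_1$ acts on $\Phi$ by a quadratic vector field, whose
second derivative is the symmetric bilinear map
\begin{equation}\label{second-derivative}
\fu_{-1}\times\fu_{-1}\longrightarrow\fu_{-1},\qquad
(\xi,\xi')\longmapsto[[X,\xi],\xi'].
\end{equation}
Here $[X,\xi]\in\fu_0$. If these maps vanish for all $X$, the unipotent
radical $Q_u$ of $Q$ fixes $\Phi$ pointwise, since $\fg_1$ generates its
Lie algebra.

\subsection{Lines and the unipotent radical}

Let $\tau:F\to\PP(T_yY)$ be as in Lemma~\ref{classical}. Put $Z=\tau(F)$
and $H=\tau^*\OO(1)$, an ample line bundle. A general member of each
component of $F$ lies in $O$, so $\pi$ maps it to a line of $Y_\fg$.
Conversely, the lines of $Gy$ are lines of $Y$. Therefore
\begin{equation}\label{sandwich}
\widehat Z_\fg\ \subset\ \widehat Z\ \subset\
\widehat Z_\fg\times\fu_{-1}\ \subset\ \fa_{-1}.
\end{equation}

\begin{lemma}\label{irreducible}
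The variety $F$ is irreducible, and $Z$ spans $\PP(\fa_{-1})$.
\end{lemma}

\begin{proof}
The group $\CC^*$ generated by $E$ acts trivially on $\PP(\fa_{-1})$,
hence on $F$. Each line through $y$ is thus invariant. It has tangent
weight one at $y$ and a second fixed point $z$. In an equivariant
splitting of $TY$ on the line, a summand $\OO(d)$ of weight $w\in\{1,2\}$
at $y$ has weight $w-d$ at $z$. For a line satisfying \eqref{standard},
$T_zY$ therefore has exactly one negative weight and at most $n-1$ zero
weights.

The source of the action is the point $y$. By the Bia\l ynicki-Birula
decomposition \cite{BB}, the number of fixed components with exactly one
negative weight is $b_2(Y)=1$. Hence $z$ defines a morphism from $F$ to a
single fixed component $F'$, of dimension at most $n-1$. It is injective,
because the line is recovered as the closure of the unique orbit entering
$z$ in the negative direction. Every component of $F$ then maps onto
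$F'$, so $F$ is irreducible.

Let $D'\subset\fa_{-1}$ be the span of $\widehat Z$. The space
$\mathfrak d=D'\oplus\fp$ is stable under $\fp$ and contains $\fg_{-1}$.
Thus $\mathfrak d+[\mathfrak d,\mathfrak d]=\mathfrak d\oplus\fa_{-2}$ is
also stable under $\fp$. It contains $[\fa_1,\fa_{-2}]$, which equals
$\fa_{-1}$ by the representation theory of $\mathfrak{sl}_2$. Hence
$D'=\fa_{-1}$.
\end{proof}

The \emph{bandwidth} of a $\CC^*$-action on a polarized manifold is the
difference between the extreme weights of the polarization at fixed
points. The action is \emph{equalized} if all nonzero tangent weights at
fixed points are $\pm1$.

\begin{theorem}[{\cite{RW,ORSW1}; see also \cite{ORSW2}}]\label{bandwidth}
Let $(F,H)$ be a polarized manifold of dimension $r\ge3$, with an
equalized $\CC^*$-action of bandwidth three whose source and sink are
points. Then $(F,H)$ is one of the following:
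\begin{enumerate}
\item the scroll over $\PP^1$ associated with
$\OO(1)^{\oplus(r-1)}\oplus\OO(3)$ or with
$\OO(1)^{\oplus(r-2)}\oplus\OO(2)^{\oplus2}$, with its tautological
polarization;
\item the product of $\PP^1$ and a smooth quadric, with $H=\OO(1,1)$;
\item one of the varieties \eqref{four}, with the ample generator of its
Picard group.
\end{enumerate}
\end{theorem}

In each case $H$ is very ample and $h^0(F,H)=2r+2$.

\begin{lemma}\label{second-action}
The pair $(F,H)$ admits an equalized $\CC^*$-action of bandwidth three
whose source and sink are points.
\end{lemma}

\begin{proof}
Since $\fg$ is not of type $C$ or $A_1$, there are long roots
$\alpha,\alpha'$ with $\alpha+\alpha'=\beta$, and then
$\alpha^\vee+\alpha'^\vee=E$. Both coroots are conjugate to $E$. Their
weights on $\fa$ thus lie in $[-2,2]$, and the weights $\pm2$ occur only
on the corresponding root spaces. It follows that $\alpha^\vee$ has
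weights between $-2$ and $1$ on $\fa_{-1}$. The extreme weight spaces are
the lines $\fg_{-\alpha}$ and $\fg_{-\alpha'}$.

These are tangent to the lines $\ell_\alpha$ and $\ell_{\alpha'}$, the
orbits of $y$ under the subgroups $\SL_2$ of $\alpha$ and $\alpha'$. As
$\tau$ is finite, $\alpha^\vee$ acts on $(F,H)$ with bandwidth three, and
its extremal fixed components are the points $[\ell_\alpha]$ and
$[\ell_{\alpha'}]$.

Let $N$ be the normal bundle of $\ell_\alpha$. Its weights at $y$ lie in
$\{-1,0,1\}$. By the reflection in $\alpha$, the same holds at the other
fixed point of $\ell_\alpha$. The tangent weight at $y$ is $-2$, so an
equivariant summand $\OO(k)$ of weight $w$ at $y$ has weight $w+2k$ at
the other point. A positive summand must therefore have $k=1$ and $w=-1$.
Consequently $T_{[\ell_\alpha]}F=H^0(N(-y))$ has pure weight one. The
same argument applies at $[\ell_{\alpha'}]$, since $\alpha'^\vee$ acts on
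$F$ as the inverse of $\alpha^\vee$.

A tangent weight $\pm k$ with $k\ge2$ at another fixed point would give a
one-dimensional orbit with isotropy of order at least two. The weights of
$H$ at its ends would differ by at least two, so one end would be the
source or the sink. This contradicts the weights just computed.
\end{proof}

\begin{proposition}\label{small-radical}
One has $m\le1$.
\end{proposition}

\begin{proof}
Suppose that $m\ge2$. Then $\dim F=\dim Z_\fg+m\ge3$, so
Theorem~\ref{bandwidth} applies and $h^0(F,H)=2n$. By
Lemma~\ref{irreducible}, $\tau$ is the embedding by the complete linear
system.

\smallskip
\noindent\emph{The homogeneous cases.} In cases (2) and (3), the tangent
spaces of $\widehat Z$ are Lagrangian for a symplectic form $\omega_0$ on
$\fa_{-1}$. Moreover, the infinitesimal automorphisms of $\widehat Z$ lie
in $\CC\cdot\mathrm{id}\oplus\mathfrak{sp}(\omega_0)$.

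The bracket $\wedge^2\fa_{-1}\to\fa_{-2}$ is a nonzero alternating form
$\omega_1$ with kernel $\fu_{-1}$. By \eqref{sandwich}, it also vanishes
on the tangent spaces of $\widehat Z$. Write
$\omega_1=\omega_0(\varphi\,\cdot,\cdot)$. Then
$\varphi(v)\in T_v\widehat Z$ for every nonzero $v\in\widehat Z$, so
$\varphi$ is an infinitesimal automorphism. Elements of
$\mathfrak{sp}(\omega_0)$ correspond to symmetric forms, so $\varphi$ is
a scalar. Thus $\omega_1$ is nondegenerate, contrary to $m\ge2$.

\smallskip
\noindent\emph{The scrolls.} In case (1), $\widehat Z$ is swept out by
the fibres of a subbundle
\[
K=\OO(-1)^{\oplus k}\oplus K'\subset\fa_{-1}\otimes\OO_{\PP^1},
\qquad K'=\OO(-3)\ \text{ or }\ \OO(-2)^{\oplus2}.
\]
By \eqref{sandwich}, its projection $Z_\fg$ is covered by a one-parameter
family of linear spaces of codimension one. The list of subadjoint
varieties forces $\fg=\fg_2$ or $\mathfrak{so}_7$. Then $\widehat Z_\fg$
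is swept out by $\overline K=\OO(-3)$ or $\OO(-2)^{\oplus2}$,
respectively.

The projection induces a nonconstant map $\nu:\PP^1\to\PP^1$ between the
spaces of rulings, and a generically surjective map
$K\to\nu^*\overline K$. Comparing degrees and ranks, we see that
$\OO(-1)^{\oplus k}$ maps to zero and that $K'\simeq\overline K$. Hence
$k=m$. The fibres of $\OO(-1)^{\oplus m}$ span a subspace
$\CC^2\otimes\CC^m$ of $\fu_{-1}$, which is all of $\fu_{-1}$ by
dimension. Thus
\begin{equation}\label{segre}
Z\cap\PP(\fu_{-1})=\PP^1\times\PP^{m-1}\subsetneq\PP(\fu_{-1}).
\end{equation}

The algebra $\fa_0$ preserves \eqref{segre}, so it acts on $\fu_{-1}$
through $\mathfrak{sl}_2\oplus\mathfrak{gl}_m$. It surjects onto
$\mathfrak{sl}_2$, since $\fg_0$ is transitive on the rulings. The
nilpotent ideal $\fu_0$ therefore acts through $\mathfrak{gl}_m$. Take
linearly independent $x,x'\in\CC^2$. The symmetric map
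\eqref{second-derivative} sends $(x\otimes\CC^m)\times(x'\otimes\CC^m)$
into $(x\otimes\CC^m)\cap(x'\otimes\CC^m)=0$. Hence it vanishes, and
$Q_u$ fixes the closure $\overline\Phi$ pointwise.

\smallskip
\noindent\emph{A fixed point of $G$.} Linearize $L$ for the simply
connected cover of $G$. For a fixed point $z$ of $E$, let $\mu(z)$ be the
weight of $E$ on $L_z$, with the sign chosen so that $\mu(y)=2$. By
\eqref{segre}, the closure of a general $\CC^*$-orbit in $\Phi$ is not a
line. It has degree $d\ge2$ and tangent weight one at $y$, so
$\mu=2-d\le0$ at its other end.

The fixed points of $E$ in $\overline\Phi$ with $\mu\le0$ thus form a
nonempty closed set. It is stable under the Levi subgroup of $Q$ and
under $Q_u$, so it contains a point $z$ fixed by a Borel subgroup of $G$
contained in $Q$. If $Gz$ were not a point, $\mu(z)$ would be the
$L$-degree of the orbit of $z$ under the $\SL_2$ of $\beta$, and would be
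positive. Hence $G$ fixes $z$.

As $G$ is reductive, there is an equivariant map from an invariant affine
neighbourhood of $z$ to $T_zY$ which is \'etale at $z$. Composing with a
projection gives a dominant equivariant map to a nontrivial irreducible
module $V$. Every point of $O=G\Phi$ is fixed by a conjugate of $Q_u$, so
$G\cdot V^{Q_u}$ is dense in $V$. But every irreducible module of $\fg_2$
or $\mathfrak{so}_7$ has a nonzero invariant quadratic form. This form
vanishes on $V^{Q_u}$, on which $E$ acts by a nonzero scalar. This
contradiction proves the proposition.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality follows from Lemma~\ref{surface} and
Proposition~\ref{identity}.

\smallskip
\noindent\emph{Equality implies that $Y$ is in the list.} By
Proposition~\ref{vector-field}, the results of the last two subsections
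apply. If $m=0$, the closed orbit $Gy\simeq Y_\fg$ has dimension $2n+1$
and equals $Y$.

Suppose that $m=1$. The nontrivial irreducible $\fg$-submodules of $\fu$
have lowest $E$-weight $-1$. The corresponding weight space of such a
module is irreducible under $\fg_0$. It is not a line, for the highest
weight would then be a multiple of $\beta$, and the extreme $E$-weights
would be even. Hence the plane $\fu_{-1}$ is irreducible under $\fg_0$,
and the nilpotent ideal $\fu_0$ acts trivially on it.

By \eqref{second-derivative}, $Q_u$ acts trivially on $\Phi$, while the
Levi subgroup of $Q$ is transitive on $\fu_{-1}\setminus\{0\}$. So $G$
has an open orbit whose stabilizer contains a maximal unipotent subgroup;
that is, $Y$ is horospherical. It is not homogeneous, because
$\fu\ne0$. By \cite[Theorem~0.1]{Pasquier}, a smooth projective
nonhomogeneous horospherical variety of Picard number one is determined by
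one of the triples
\[
(B_r,\varpi_{r-1},\varpi_r),\quad(B_3,\varpi_1,\varpi_3),\quad
(C_r,\varpi_i,\varpi_{i+1}),\quad(F_4,\varpi_2,\varpi_3),\quad
(G_2,\varpi_2,\varpi_1).
\]
The two weights specify the two closed $G$-orbits. In our case one closed
orbit is an adjoint variety not of type $C$. This leaves only
$(B_3,\varpi_2,\varpi_3)$ and $(G_2,\varpi_2,\varpi_1)$.

\smallskip
\noindent\emph{The listed varieties satisfy equality.} We first check
that each of them has a point $y$ in the open orbit $O$ with
$\fp=\fa_{\ge0}$ and $\dim\fa_{-2}=1$, for the grading by a highest
coroot $E$. This is clear for $Y_\fg$. For $X_7$ and $X_9$, one has
$\fa=(\fg\oplus\CC)\ltimes V$, where $V$ is the seven-dimensional module
of $\fg_2$ or the spin module of $\mathfrak{so}_7$. Moreover, $O$
contains $Y_\fg$ with codimension two \cite[Theorem~1.11]{Pasquier}. The
normal space at the base point $y\in Y_\fg$ is a two-dimensional quotient
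of the $Q$-module $V$, so it is $V/V_{\ge0}$. This gives the assertion.

As in Proposition~\ref{grading}, the $\SL_2$-orbit $C$ of $y$ is a conic.
Its normal bundle has pure weight one at $y$, so $C$ is balanced and $Y$
is conic-connected. The second fixed point $y'$ of $E$ on $C$ has
isotropy algebra $\fa_{\le0}$, so the pair $(y,y')$ has an open orbit in
$Y\times Y$.

The finitely many conics through $y$ and $y'$ are invariant under
$\CC^*$. Since $\mu(y)-\mu(y')=4$, each has tangent weight two and is
fixed pointwise by $-1\in\CC^*$. Near $y$, the fixed locus of $-1$ is a
smooth curve, namely $C$. Therefore $e=1$. The group $\mathsf A_y$
normalizes the line $\fa_2$, so a generator $S$ of $\fa_2$ is tangent to
the general conic through $y$.

Take $\ell\subset O$. Every component of every fibre of
$\mathcal C\to\Gamma$ meets $O$, and is therefore free. Thus
$H^1(f^*TY(-a))=0$ on each fibre, and $\ev_1^{-1}(y)$ is smooth at the
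corresponding points. Near them it coincides with $W$. By (i), the
birational map $W\to Y$ is finite, hence an isomorphism, over a
neighbourhood of $\ell$. So $R=0$.

In particular $df_b\ne0$ on every fibre, since otherwise moving the
marking $b$ would give a nonzero element of \eqref{fibre-tangent}. Hence
$\omega^{-1}|_B$ is a subbundle of $f^*TY|_B$. It has the nonzero section
$S$, so $\psi\le0$. Thus $\psi=0$, and equality holds by \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exceptional}]
The class $c_2(Y)$ is a rational multiple of $L^2$, and
$L^2\cdot\Sigma>0$. The inequality follows from \eqref{inequality} and
\[
\frac{3n^2+5n+4}{6(n+1)^2}=\frac{2n+1}{4(n+1)}+\frac{n+5}{12(n+1)^2}.
\]
For $Y_\fg$, the number $b_4$ counts the neighbours of the marked node in
the Dynkin diagram. It equals one exactly in the exceptional types. The
varieties $X_7$ and $X_9$ have $\CC^*$-actions whose fixed loci are their
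two closed $G$-orbits. These are $Y_\fg$ and a quadric, of codimension
two in $X_7$ and three in $X_9$. The Bia\l ynicki-Birula decomposition
gives $b_4=2$ in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quaternionic}]
Let $\rho:Y\to M$ be the twistor fibration, with real structure $\sigma$,
and let $h$ be the first Chern class of the vertical tangent bundle. The
fibres have normal bundle $\OO(1)^{\oplus2n}$ and $h$-degree two, and
$c_1(Y)=(n+1)h$ \cite{Salamon}. By the Leray--Hirsch theorem,
$b_2(Y)=b_4(Y)=1$. Thus the K\"ahler manifold $Y$ is projective and Fano.
Since $Y\not\simeq\PP^{2n+1}$, the theorem of Kobayashi and Ochiai
\cite{KO} shows that $h$ generates $\Pic(Y)$. So \eqref{standing} holds,
and the fibres are balanced conics.

We have $\rho^*p_1(\mathcal Q)=h^2$ and
$2\ch_2(Y)=p_1(Y)=\rho^*p_1(M)+h^2$. Hence $p_1(\mathcal Q)$ spans
$H^4(M,\QQ)$, and $\ch_2(Y)=\frac12(c+1)h^2$. Inequality
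\eqref{inequality} now reads $\frac12(c+1)\le\frac16(n-1)$, which is the
asserted bound. By Corollary~\ref{exceptional}, equality holds exactly
when $Y=Y_\fg$ with $\fg$ exceptional. In particular, it holds for the
exceptional Wolf spaces \cite{Wolf}.

Conversely, let $Y=Y_\fg\subset\PP(\fg)$. The real structure induces a
conjugation of $\fg=H^0(Y,TY)$, and acts on $Y$ through it. Let $\kappa$
be the Killing form. The open $G$-orbit in $Y\times Y$ is the complement
of the irreducible divisor $\{\kappa=0\}$.

We have seen that $e=1$ and $\psi=0$, so $\Delta=1$. Thus the closure
$\overline{\mathcal B}$ in the coarse moduli space maps birationally to
$Y\times Y$, and each test family has one nodal member. That member
cannot lie over the open orbit, so it lies over the unique zero of
$\kappa(y,\cdot)$ on $\ell$. These pairs are dense in $\{\kappa=0\}$.
Hence every fibre of $\overline{\mathcal B}$ over this divisor contains a
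map with singular domain.

The twistor fibre through $x$ is an isolated point of the fibre of
$\overline{\mathcal B}$ over $(x,\sigma x)$. By Zariski's main theorem it
is the whole fibre. Therefore $\kappa(x,\sigma x)\ne0$ for all $x\in Y$.

If the real form of $\fg$ were noncompact, it would contain a nonzero
semisimple element with real eigenvalues. Its top eigenspace is stable
under conjugation, is isotropic for $\kappa$, and contains a highest root
vector $x$. This would give $\kappa(x,\sigma x)=0$. So the real form is
compact.

Consequently $\sigma$ is the real structure of the twistor space of the
Wolf space of $\fg$. The two twistor fibrations agree, since in each the
fibre through $x$ is the unique balanced conic through $x$ and
$\sigma x$. These data determine the quaternionic manifold \cite{PP}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of
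algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{CMSB} K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron,
\emph{Characterizations of projective space and applications to complex
symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem{dJS} A.~J.~de Jong and J.~Starr, \emph{Divisor classes and the
virtual canonical bundle for genus zero maps}, in: Geometry over
Nonclosed Fields, Springer, 2017.

\bibitem{Fu} B.~Fu, \emph{The classification of Fano contact manifolds
revisited}, arXiv:2611.01423.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps
and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2
(1997), 45--96.

\bibitem{GPPS} R.~Gonzales, C.~Pech, N.~Perrin and A.~Samokhin,
\emph{Geometry of horospherical varieties of Picard rank one}, Int. Math.
Res. Not. (2022).

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
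fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Hitchin} N.~J.~Hitchin, \emph{K\"ahlerian twistor spaces}, Proc.
London Math. Soc. \textbf{43} (1981), 133--150.

\bibitem{HLW1} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves
and the LeBrun--Salamon conjecture}, arXiv:2610.10410.

\bibitem{HLW2} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves
and the homogeneity of contact Fano manifolds}, arXiv:2610.38736.

\bibitem{HM} J.-M.~Hwang and N.~Mok, \emph{Prolongations of infinitesimal
linear automorphisms of projective varieties and rigidity of rational
homogeneous spaces of Picard number 1 under K\"ahler deformation},
Invent. Math. \textbf{160} (2005), 591--645.

\bibitem{IR} P.~Ionescu and F.~Russo, \emph{Conic-connected manifolds},
J. Reine Angew. Math. \textbf{644} (2010), 145--157.

\bibitem{JL} T.~Jiang and J.~Li, \emph{Homogeneity of convex rationally
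connected varieties}, arXiv:2612.40929.

\bibitem{Kebekus} S.~Kebekus, \emph{Families of singular rational
curves}, J. Algebraic Geom. \textbf{11} (2002), 245--256.

\bibitem{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of
complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ.
\textbf{13} (1973), 31--47.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational Curves on Algebraic
Varieties}, Springer, 1996.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel, \emph{Legendrian varieties},
Asian J. Math. \textbf{11} (2007), 341--359.

\bibitem{LT} J.~Li and G.~Tian, \emph{Virtual moduli cycles and
Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc.
\textbf{11} (1998), 119--174.

\bibitem{ORSW1} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde and
J.~A.~Wi\'sniewski, \emph{Small bandwidth $\CC^*$-actions and birational
geometry}, J. Algebraic Geom. \textbf{32} (2023), 1--57.

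\bibitem{ORSW2} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde and
J.~A.~Wi\'sniewski, \emph{High rank torus actions on contact manifolds},
Selecta Math. \textbf{27} (2021).

\bibitem{OpenAI} OpenAI, \emph{Contact Fano manifolds and the
LeBrun--Salamon conjecture}, preprint, 2026.

\bibitem{Pantilie} R.~Pantilie, \emph{On the quaternionic manifolds whose
twistor spaces are Fano manifolds}, arXiv:1411.2225.

\bibitem{Pasquier} B.~Pasquier, \emph{On some smooth projective two-orbit
varieties with Picard number 1}, Math. Ann. \textbf{344} (2009),
963--987.

\bibitem{PP} H.~Pedersen and Y.~S.~Poon, \emph{Twistorial construction of
quaternionic manifolds}, Proceedings of the Sixth International
Colloquium on Differential Geometry, Santiago de Compostela, 1989,
207--218.

\bibitem{RW} E.~A.~Romano and J.~A.~Wi\'sniewski, \emph{Adjunction for
varieties with a $\CC^*$ action}, Transform. Groups \textbf{27} (2022),
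1431--1473.

\bibitem{Salamon} S.~Salamon, \emph{Differential geometry of quaternionic
manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 31--55.

\bibitem{Wis} J.~A.~Wi\'sniewski, \emph{Lines and conics on Fano contact
manifolds}, preprint, 2000.

\bibitem{Wolf} J.~A.~Wolf, \emph{Complex homogeneous contact manifolds
and quaternionic symmetric spaces}, J. Math. Mech. \textbf{14} (1965),
1033--1047.

\end{thebibliography}

\end{document}
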